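\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\title{Exactly One Quarter with Constant Recourse for Non-Monotone\\
Submodular Maximization under a Cardinality Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elements arrive one by one, and an algorithm must keep a set of at most $k$
of them that is valuable under a nonnegative submodular function. Its recourse
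is the maximum number of insertions and deletions caused by one arrival.
Aggarwal recently obtained the ratio $1/4-\eps$ with recourse $O(\eps^{-2})$,
proved that constant recourse cannot give more than $1/4$, and asked how the
necessary recourse depends on $\eps$. We show that it does not grow at all as
$\eps\to0$: the ratio $1/4$ itself is attained, in expectation at every time,
with recourse at most $541$. The number of value queries in the first $N$
arrivals also drops from $\widetilde O(N^8\eps^{-3})$ to $\widetilde O(N^4)$.
We then pass the barrier. For every $\gamma\in(0,1)$ and all large $k$,
recourse $k^\gamma$ gives the ratio $1/4+\Omega(\gamma^2)$, and no algorithm
with this recourse exceeds $1/4+O(\sqrt\gamma)$. The constant-recourse
algorithm selects old elements with probability $4/11$, which creates a surplus
that no future arrivals can destroy. It changes its solution along a path that
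loses nothing on recent elements, and the surplus pays for the loss on the old
ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

A system that maintains a small selection from a growing collection faces two
demands. The selection should be good whenever it is used, and it should not be
rebuilt each time the collection grows. Submodular functions are the usual
model for the quality of such a selection. When the objective rewards diversity
or measures a cut, it is not monotone, so a new element can make an earlier
choice harmful.

Formally, the elements of a ground set $V$ arrive in a fixed order, and
$f:2^V\to\mathbb R_{\ge0}$ is submodular. At time $t$ the algorithm outputs a
set $S_t$ of at most $k$ elements seen so far, and it competes with the best
value $\OPT_t$ of such a set. It has ratio $\alpha$ if
$\E f(S_t)\ge\alpha\OPT_t$ for all $t$. It has recourse $C$ if
$|S_t\symdiff S_{t-1}|\le C$ always holds.

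Sample-Streaming \citep{feldman18} has ratio $3-2\sqrt2\approx0.172$ and
recourse two. The best previous result is due to \citet{aggarwal26}, who
obtains the ratio $1/4-\eps$ with recourse $8\lceil1/\eps\rceil^2+1$. The same
paper proves that constant recourse cannot exceed $1/4$, and that the ratio
$1/4+\beta$ needs recourse $k^{\exp(-O(1/\beta))}$. Thus $1/4$ was known to be
the supremum of the ratios with constant recourse, but the known recourse bound
diverged on the way to it. That paper asks for the least recourse that gives
$1/4-\eps$.

We answer this question up to a constant factor. Theorem~\ref{thm:main}
attains exactly $1/4$ with recourse $541$, so the supremum is a maximum. For
comparison, the earlier recourse bound is at least $1353$ for every $\eps$ at
which $1/4-\eps$ improves on Sample-Streaming. Theorem~\ref{thm:above} shows
that every positive power of $k$ is enough recourse to beat $1/4$ by a
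constant. Theorem~\ref{thm:upper} improves the exponent in the impossibility
result from $\exp(-O(1/\beta))$ to $\Omega(\beta^2)$. Together these show that
the recourse needed for the ratio $1/4+\beta$ is $k^{\beta^{\Theta(1)}}$
(Corollary~\ref{cor:tradeoff}). Table~\ref{tab:summary} collects the bounds.

Like its predecessors, our algorithm (Section~\ref{sec:algorithm}) periodically
computes a \emph{core} from the arrived elements, leaves room for new arrivals,
and replaces the old core during a short window. Both the unused room and the
window cost value, and making each cost $O(\eps)$ is what leads to recourse
$O(\eps^{-2})$. We let both costs be constant and pay for them. The payment
comes from a local optimum whose elements are selected with probability $4/11$
instead of $1/2$. Such a core needs only about $0.9k$ elements. If later
arrivals are selected with probability $1/2$, the expected value is a quarter
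of the current optimum \emph{plus} a constant fraction of the optimum at the
time when the core was computed (Lemma~\ref{lem:candidate}).

This surplus is not enough by itself. The recent arrivals may carry almost all
of the value, and no surplus has been earned on them. We therefore route the
replacement through sets that contain a uniformly random half of the recent
arrivals. Every set on the route has, in expectation, a full quarter of the
optimum of the recent arrivals (Lemma~\ref{lem:window}). A window then loses
only the value of the old elements, which the surplus covers.

To pass $1/4$ (Section~\ref{sec:above}), we keep $L$ levels of geometrically
decreasing sizes and give newer levels slightly larger selection probabilities.
The upper bound (Section~\ref{sec:upper}) uses the directed-cut instance of
\citet{aggarwal26} with geometric instead of uniform weights on the earlier
groups.

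\begin{table}[t]
\centering
\caption{Ratios for non-monotone objectives as a function of the recourse. The
algorithms make polynomially many queries, all on arrived elements. The upper
bounds concern large $k$ and allow full foresight. In the last row
$\gamma\in(0,1)$ is fixed; the earlier upper bound there was
$1/4+O(1/\log(1/\gamma))$.}\label{tab:summary}
\medskip
\small
\begin{tabular}{@{}lll@{}}
\toprule
Recourse & Achievable ratio & Upper bound\\
\midrule
$2$ & $3-2\sqrt2$ \citep{feldman18} & $1/4$ \citep{aggarwal26}\\
$O(\eps^{-2})$ & $1/4-\eps$ \citep{aggarwal26} & $1/4$ \citep{aggarwal26}\\
\midrule
$541$ & $1/4$ (Theorem~\ref{thm:main}) & $1/4$ \citep{aggarwal26}\\
$k^\gamma$ & $1/4+\Omega(\gamma^2)$ (Theorem~\ref{thm:above})
 & $1/4+O(\sqrt\gamma)$ (Theorem~\ref{thm:upper})\\
\bottomrule
\end{tabular}
\end{table}

\section{Related work}\label{sec:related}

\paragraph{Non-monotone objectives with bounded recourse.}
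The closest work is \citet{aggarwal26}. From it we take the model, the
combination of a locally optimal fractional solution with probability one half
for new elements, and the shape of the hard instance. That instance in turn
builds on \citet{buchbinder19}. Our rule for new elements uses the marginal
value with respect to the realized set, so it has no estimation error. Its
analysis is the subsampling argument of \citet{feldman17} and
\citet{feldman18}.

\paragraph{Consistent maximization of monotone objectives.}
\citet{duetting24} introduced the problem for monotone functions. Randomly
timed replacements, and cores that are robust to future additions, are due to
\citet{duetting25}. \citet{fu26} obtain the optimal polynomial-query ratio
$2-\sqrt2-\eps$ with recourse $O(\eps^{-2})$. As in their analysis, we test the
core against functions whose marginal values are dominated by those of $f$.
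\citet{duetting26} allow deletions. \citet{balkanski26} determine the
thresholds under full foresight, and their deterministic algorithm also follows
paths that retain value. These paths rely on monotonicity and on knowledge of
the future.

\paragraph{Local search and rounding.}
Fractional local search with capped coordinates was developed by
\citet{vondrak13} and \citet{chekuri14} for the offline problem. What is new in
Lemma~\ref{lem:core} is an inequality for such a local optimum that holds after
arbitrary later elements, helpful or harmful, have been added. Our rounding is
an elementary special case of the dependent rounding of \citet{chekuri10}.

\section{Model and preliminaries}\label{sec:model}

\subsection{Model}

The ground set is $V=\{e_1,\ldots,e_n\}$, indexed by arrival time. Put
$X_t=\{e_1,\ldots,e_t\}$, and $X_t=\varnothing$ for $t\le0$. The objective
$f:2^V\to\mathbb R_{\ge0}$ is submodular, which means that
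$f(e\mid S)=f(S\cup\{e\})-f(S)$ is nonincreasing in $S\subseteq V\setminus\{e\}$.
The value $f(\varnothing)$ may be positive. For $X\subseteq V$, write
\[
 \OPT(X)=\max\{f(Q):Q\subseteq X,\ |Q|\le k\},\qquad \OPT_t=\OPT(X_t).
\]
Starting from $S_0=\varnothing$, the algorithm outputs $S_t\subseteq X_t$ with
$|S_t|\le k$ at each time $t$. It may query $f$ on any subset of $X_t$ and may
reuse elements that it has discarded. It does not know $n$. The function and
the order do not depend on its random choices. The size and recourse bounds
must hold for every outcome of these choices. In the \emph{full-foresight
model} of Section~\ref{sec:upper}, the algorithm is also given $f$ and the
order at the outset.

\subsection{Preliminaries}

Nonnegative submodular functions are subadditive. Hence
\begin{equation}\label{eq:subadd}
 \OPT(X\cup Y)\le\OPT(X)+\OPT(Y),\qquad
 f(S)\le3\OPT(X)\quad(S\subseteq X,\ |S|\le3k).
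\end{equation}
We write $c_+=\max\{c,0\}$ and $\one_A$ for the indicator vector of $A$.
Vectors are extended by zeros where necessary. The random set $R(x)$ includes
the elements $e$ independently with probabilities $x_e$. The multilinear
extension of a set function $h$ is $H(x)=\E h(R(x))$, and $F$ is that of $f$.
If $h$ is submodular, then $\nabla H$ is coordinatewise nonincreasing and $H$
is concave along nonnegative directions \citep{calinescu11}. So for $d\ge0$,
$x\le x'$ and $p\in[0,1]$, provided that all arguments lie in the unit cube,
\begin{gather}
 H(x+d)-H(x)\ge H(x'+d)-H(x'),\label{eq:dr}\\
 H(x+pd)\ge(1-p)H(x)+pH(x+d),\label{eq:concave}\\
 \inner{d}{\nabla H(x+d)}\le H(x+d)-H(x)\le\inner{d}{\nabla H(x)}.
 \label{eq:gradient}
\end{gather}

The next lemma is due to \citet{feige11} and \citet{bfns14}.

\begin{lemma}[Random subsets]\label{lem:sampling}
Let $h:2^X\to\mathbb R$ be submodular, and let $R\subseteq X$ be a random set
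with arbitrary correlations.

\noindent(a) If $\Pr[e\in R]=p$ for all $e$, then
$\E h(R)\ge(1-p)h(\varnothing)+p\,h(X)$.

\noindent(b) If $\Pr[e\in R]\le p\le1$ for all $e$, then
$\E h(R)\ge(1-p)h(\varnothing)+p\min_{S\subseteq X}h(S)$.
\end{lemma}
\begin{proof}
List $X$ as $v_1,\ldots,v_\nu$ so that $q_i=\Pr[v_i\in R]$ is nonincreasing.
Put $Y_i=\{v_1,\ldots,v_i\}$, $q_0=1$ and $q_{\nu+1}=0$. By submodularity,
$\E h(R)\ge h(\varnothing)+\sum_iq_ih(v_i\mid Y_{i-1})
=\sum_{i=0}^\nu(q_i-q_{i+1})h(Y_i)$. Both claims follow.
\end{proof}

A \emph{balanced $p$-sample} of $A$ is drawn as follows. Choose
$J\in\{\lfloor p|A|\rfloor,\lceil p|A|\rceil\}$ with mean $p|A|$, and take a
uniformly random $J$-element subset of $A$. Each element of $A$ is chosen with
probability $p$.

\begin{lemma}[Rounding]\label{lem:rounding}
Let $h:2^X\to\mathbb R$ be submodular, let $A\subseteq X$, and let
$z\in[0,1]^{X\setminus A}$. If $O$ is a balanced $p$-sample of $A$ that is
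independent of $R(z)$, then $\E h(O\cup R(z))\ge H(p\one_A+z)$.
\end{lemma}
\begin{proof}
The function $S\mapsto\E h(S\cup R(z))$ is submodular on $A$. Let $a(j)$ be its
average over the $j$-element subsets. The increment $a(j+1)-a(j)$ is the
expected marginal value of element number $j+1$ in a random ordering of $A$, so
it is nonincreasing. Thus the piecewise linear interpolation of $a$ is concave.
The left side of the claim is $a(p|A|)$, and the right side is the mean of $a$
at a binomial variable with mean $p|A|$. Apply Jensen's inequality.
\end{proof}

Both algorithms use the same notion of local optimality. Fix $X\subseteq V$, a
base vector $z\in[0,1]^{V\setminus X}$, a probability $p\in[1/3,1/2]$, and an
integer $m\ge1$. For $A\subseteq X$ with $|A|\le m$, put $y=z+p\one_A$ and
\[
 \lambda=\max\bigl(\{0\}\cup\{\partial_eF(y):e\in X\setminus A\}\bigr).
\]
The \emph{gap} of $A$ for $(X,z,p,m)$ is the least $\Gamma\ge0$ such that
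\begin{equation}\label{eq:gap}
 \partial_aF(y)\ge\lambda-\Gamma/m\quad\text{for all }a\in A,
 \qquad\text{and}\qquad \lambda\le\Gamma/m\quad\text{if }|A|<m.
\end{equation}
For every $P\subseteq A$, these conditions give
$\sum_{a\in A\setminus P}\partial_aF(y)\ge(m-|P|)(\lambda-\Gamma/m)$. By
\eqref{eq:gradient}, $F(y)-F(z+p\one_P)$ is at least $p$ times this sum.
Applying \eqref{eq:concave} to $F(z+p\one_P)$ then yields
\begin{equation}\label{eq:local}
 F(y)+\Gamma\ge F(z)+p\bigl(F(z+\one_P)-F(z)\bigr)+p(m-|P|)\lambda
 \qquad(P\subseteq A).
\end{equation}

\begin{lemma}[Local search]\label{lem:search}
There is a randomized procedure that, given $(X,z,p,m)$ and $\eta\in(0,1)$,
returns $A\subseteq X$ with $|A|\le m$. It makes
$O(|X|m^3\eta^{-3}\log(|X|+1))$ queries, all on subsets of
$X\cup\operatorname{supp}(z)$. If $f(S)\le\Omega$ for every such subset $S$
with $|S\cap X|\le m+1$, then the gap of $A$ satisfies $\E\Gamma\le\eta\Omega$.
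The procedure does not need to know $\Omega$.
\end{lemma}
Appendix~\ref{app:search} contains the proof.

\section{Achievable result}\label{sec:algorithm}

\begin{theorem}[One quarter with absolute constant recourse]\label{thm:main}
There is a randomized algorithm with recourse at most $541$ such that
\[
 \E f(S_t)\ge\tfrac14\OPT_t
\]
for every budget $k$, every nonnegative submodular function $f$, every arrival
order, and every time $t$. Its queries involve arrived elements only, and it
makes $O(N^2\min\{k,N\}^2\log(N+1))$ of them during the first $N$ arrivals.
\end{theorem}

The algorithm computes a core every $b$ arrivals and extends it online to a
candidate solution. For $w$ arrivals after each computation, the output lies on
a path from the previous candidate to the new one. At all other times, the
output is the new candidate.

\subsection{The algorithm}

If $k\le270$, we rerun Random Greedy on $X_t$ at each time. It returns a
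feasible set of expected value at least $\OPT_t/e$ using $O(tk)$ queries
\citep[Theorem 1.3]{bfns14}, and the recourse is at most $2k\le540$. From now
on $k>270$. Set
\begin{equation}\label{eq:parameters}
 p=\frac4{11},\qquad b=\Bigl\lfloor\frac k{18}\Bigr\rfloor,\qquad
 w=\Bigl\lfloor\frac b{15}\Bigr\rfloor,\qquad
 m(X)=\Bigl\lfloor\frac{121}{49}\min\{k,|X|\}\Bigr\rfloor+1 .
\end{equation}
Note that $121/49=(1-p)^{-2}$. These parameters satisfy $b\ge15$ and
\begin{equation}\label{eq:bounds}
 540w\le2k<540(w+1),\qquad p\,m(X)+1+(1-p)b\le k-b-w.
\end{equation}
The first claim follows from $w\le k/270$ and $15(w+1)\ge b+1>k/18$. For the
second, we have $p\,m(X)+1\le\frac{44}{49}k+\frac{15}{11}<0.898k+1.37$ and
$(2-p)b+w\le(\frac{18}{11}+\frac1{15})\frac k{18}<0.095k$, while
$0.007k>1.37$.

\paragraph{Checkpoints and labels.}
The \emph{checkpoints} are the integers, of either sign, in a uniformly random
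residue class modulo $b$. The checkpoint \emph{active} at time $t$ is the
unique one with $t-b\le s<t$. Each element $e$ receives a uniform label
$u(e)\in[0,1]$ when it arrives, and it is \emph{marked} if $u(e)\le1/2$. The
residue, the labels, and all other random draws below use independent
randomness.

\paragraph{Cores.}
At a checkpoint $s\ge1$, Lemma~\ref{lem:search} is applied to
$(X_s,0,p,m(X_s))$ with $\eta=1/1800$ and returns a set $A_s$. The core is
\begin{equation}\label{eq:core}
 O_s=\bigl(\text{a balanced $p$-sample of }A_s\cap X_{s-b}\bigr)
 \cup\{e\in A_s\setminus X_{s-b}:u(e)\le p\}.
\end{equation}
In particular, all elements of $O_s\setminus X_{s-b}$ are marked. For $s\le0$
we put $A_s=O_s=\varnothing$.

\paragraph{Candidates.}
Put $C_{s,t}=O_s$ for $s\le t\le\max\{s,0\}$. For later $t$, let
\begin{equation}\label{eq:rule}
 C_{s,t}=\begin{cases}
 C_{s,t-1}\cup\{e_t\}&\text{if $e_t$ is marked and }f(e_t\mid C_{s,t-1})>0,\\
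 C_{s,t-1}&\text{otherwise.}\end{cases}
\end{equation}

\paragraph{The path.}
For $s\le t\le s+w$, let $M$ be the set of marked elements in
$X_t\setminus X_{s-b}$. Define five sets, which depend on $s$ and $t$, by
\begin{equation}\label{eq:five}
 Z_0=C_{s-b,t},\quad Z_1=O_{s-b}\cup M,\quad Z_2=M,\quad
 Z_3=O_s\cup M,\quad Z_4=C_{s,t}.
\end{equation}
They satisfy $Z_0\subseteq Z_1\supseteq Z_2\subseteq Z_3\supseteq Z_4$. Let
$\ell_1=\ell_4=b+w$ and $\ell_2=\ell_3=k-b-w$, so that $\sum_j\ell_j=2k$.
Lemma~\ref{lem:recourse} will show that $|Z_{j-1}\symdiff Z_j|\le\ell_j$. The
algorithm draws shifts $\sigma_j\in\{0,\ldots,\ell_j-1\}$ uniformly, once and
for all. List $Z_{j-1}\symdiff Z_j$ in arrival order as $d_1,d_2,\ldots$, and
for integers $0\le x\le\ell_j$ put
\begin{equation}\label{eq:path}
 \Pi_{s,t}(\ell_1+\cdots+\ell_{j-1}+x)
 =Z_{j-1}\symdiff\{d_i:(i+\sigma_j)\bmod\ell_j<x\}.
\end{equation}
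Then $\Pi_{s,t}(0),\ldots,\Pi_{s,t}(2k)$ is a path from $C_{s-b,t}$ to
$C_{s,t}$ through $Z_1,Z_2,Z_3$. Algorithm~\ref{alg:main} advances $540$
positions along it per arrival.

\begin{algorithm}[t]
\caption{Ratio $1/4$ with recourse $541$, for $k>270$}\label{alg:main}
\begin{algorithmic}[1]
\State draw the residue class of the checkpoints and the shifts
$\sigma_1,\ldots,\sigma_4$
\For{$t=1,2,\ldots$}
 \State let $s$ be the active checkpoint; draw $u(e_t)$; compute $C_{s,t}$ by
 \eqref{eq:rule}
 \If{$t\le s+w$}
  \State compute $C_{s-b,t}$ by \eqref{eq:rule} and output
  $S_t=\Pi_{s,t}(540(t-s))$
 \Else
  \State output $S_t=C_{s,t}$
 \EndIf
 \If{$t$ is a checkpoint}
  \State compute $A_t$ by Lemma~\ref{lem:search} and draw $O_t$ by
  \eqref{eq:core}
 \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{The value of the candidate solution}

Selected elements outside the optimum can reduce its value. The first lemma
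removes such elements from a fractional solution. It charges their effect to a
second function, which will represent the worst possible future.

\begin{lemma}[Removing harmful elements]\label{lem:remove}
Let $\Phi$ and $\Psi$ be multilinear extensions of submodular functions on $X$,
with $\nabla\Psi\le\nabla\Phi$ on $[0,1]^X$. Let $0<q<1$ and $\rho=q/(1-q)$. If
$x\in[0,1]^X$ vanishes on $B\subseteq X$, then
\[
 \Phi(x+q\one_B)+\rho\Psi(x+q\one_B)\ge\Phi(x)+\rho\Psi(x+\one_B).
\]
\end{lemma}
\begin{proof}
The gradient assumption gives
$\Phi(x+\one_B)-\Phi(x)\ge\Psi(x+\one_B)-\Psi(x)$. So \eqref{eq:concave} implies
\begin{align*}
 \Phi(x+q\one_B)&\ge\Phi(x)+q\Psi(x+\one_B)-q\Psi(x),\\
 \Psi(x+q\one_B)&\ge(1-q)\Psi(x)+q\Psi(x+\one_B).
\end{align*}
Add $\rho$ times the second line to the first, and use $\rho(1-q)=q$ and
$q(1+\rho)=\rho$.
\end{proof}

For $X\subseteq V$ and $T\subseteq V\setminus X$, define two nonnegative
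functions on $2^X$ by
\begin{equation}\label{eq:phipsi}
 \phi(S)=f(S\cup T),\qquad
 \psi(S)=\min\{f(S\cup T'):T\subseteq T'\subseteq V\setminus X\},
\end{equation}
and let $\Phi$ and $\Psi$ be their multilinear extensions. The function $\phi$
is submodular, and so is the partial minimum $\psi$ \citep{topkis78}. Indeed,
let $T_S$ be a minimizer for $S$. Then
\begin{align*}
 \psi(S)+\psi(S')&\ge f(S\cup S'\cup T_S\cup T_{S'})
 +f\bigl((S\cap S')\cup(T_S\cap T_{S'})\bigr)\\
 &\ge\psi(S\cup S')+\psi(S\cap S').
\end{align*}
Moreover, for $e\in X\setminus S$ we have
$\psi(e\mid S)\le f(e\mid S\cup T_S)\le\phi(e\mid S)\le f(e\mid S)$. Therefore
\begin{equation}\label{eq:dominate}
 \nabla\Psi\le\nabla\Phi\le\nabla F\qquad\text{on }[0,1]^X.
\end{equation}

The next lemma is the source of the surplus. What matters is that its last
coefficient, $7/4$, is smaller than $2$.

\begin{lemma}[The inequality for a core]\label{lem:core}
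Let $A$ have gap $\Gamma$ for $(X,0,p,m(X))$, where $p=4/11$, and put
$y=p\one_A$. For all $T\subseteq V\setminus X$ and all $Q\subseteq X$ with
$|Q|\le k$,
\[
 f(Q\cup T)\le\Phi(y)+\tfrac47\Psi(y)+\tfrac74\bigl(F(y)+\Gamma\bigr).
\]
\end{lemma}
\begin{proof}
Write $\rho=p/(1-p)=4/7$ and $k'=\min\{k,|X|\}$. Let $P=Q\cap A$,
$D=Q\setminus A$ and $B=A\setminus Q$. With $\lambda$ as in \eqref{eq:gap}, put
$\Lambda=(k'-|P|)\lambda$ and $U=f(P)-f(\varnothing)$.

We first add $D$. Each $e\in D$ has $\partial_eF(y)\le\lambda$, and
$|D|\le k'-|P|$. By \eqref{eq:gradient} and \eqref{eq:dominate},
\[
 \Phi(y+\one_D)\le\Phi(y)+\Lambda,\qquad\Psi(y+\one_D)\le\Psi(y)+\Lambda.
\]
Next we remove $B$. Put $x=\one_D+p\one_P$, so that $y+\one_D=x+p\one_B$.
Lemma~\ref{lem:remove} and $\Psi\ge0$ give
\[
 \Phi(x)\le\Phi(y+\one_D)+\rho\Psi(y+\one_D)
 \le\Phi(y)+\rho\Psi(y)+\frac{\Lambda}{1-p}.
\]
Finally we raise the coordinates of $P$ to one. By \eqref{eq:concave} and
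submodularity,
\[
 f(Q\cup T)-\Phi(x)\le(1-p)\bigl(f(P\cup D\cup T)-f(D\cup T)\bigr)\le(1-p)U.
\]
Hence $f(Q\cup T)\le\Phi(y)+\rho\Psi(y)+(1-p)U+\Lambda/(1-p)$.

The choice of $m(X)$ ensures that $m(X)-|P|\ge(k'-|P|)/(1-p)^2$. So
\eqref{eq:local} with $z=0$ gives $F(y)+\Gamma\ge pU+p\Lambda/(1-p)^2$.
Multiplying by $(1-p)/p=7/4$ shows that
$(1-p)U+\Lambda/(1-p)\le\frac74(F(y)+\Gamma)$, which completes the proof.
\end{proof}

In the next three lemmas, the residue class of the checkpoints is fixed.

\begin{lemma}[Surplus of the candidate]\label{lem:candidate}
For every checkpoint $s$ and every $t\ge s$,
\[
 4\,\E f(C_{s,t})\ge\OPT_t+\tfrac1{14}\OPT_s .
\]
\end{lemma}
\begin{proof}
Condition on $A_s$, which is independent of the labels. Let $\Gamma$ be its
gap, which is zero if $s\le0$. Put $y=p\one_{A_s}$ and $C=C_{s,t}$. Write an
optimal set for time $t$ as $Q\cup T$ with $Q\subseteq X_s$ and
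$T\subseteq X_t\setminus X_s$. Define $\phi$ and $\psi$ by \eqref{eq:phipsi}
with $X=X_s$.

For $e_i\in X_t\setminus X_s$, let $g_i=f(e_i\mid C_{s,i-1})_+$. This variable
is independent of $u(e_i)$. By \eqref{eq:rule},
\[
 \E f(C)-\E f(O_s)=\tfrac12\sum_i\E g_i .
\]
Consider $e_i\in T\setminus C$. If $e_i$ is marked, it failed the test in
\eqref{eq:rule}, so $f(e_i\mid C)\le0$. If it is unmarked, then
$f(e_i\mid C)\le g_i$. By submodularity,
$f(C\cup T)-f(C)\le\sum_{i:\,e_i\text{ unmarked}}g_i$, and the right side also
has mean $\frac12\sum_i\E g_i$. Lemma~\ref{lem:rounding} gives
$\E f(O_s)\ge F(y)$. Therefore
\begin{equation}\label{eq:upper-union}
 \E f(C\cup T)\le2\,\E f(C)-\E f(O_s)\le2\,\E f(C)-F(y).
\end{equation}

Given $O_s$, the set $C\setminus O_s$ contains each element of
$V\setminus X_s$ with probability at most $1/2$. Apply
Lemma~\ref{lem:sampling}(b) to the function $R\mapsto f(O_s\cup T\cup R)$ on
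$V\setminus X_s$. This gives
$2\,\E[f(C\cup T)\mid O_s]\ge\phi(O_s)+\psi(O_s)$. Both $\phi$ and $\psi$ are
submodular, so Lemma~\ref{lem:rounding} yields
\begin{equation}\label{eq:lower-union}
 2\,\E f(C\cup T)\ge\Phi(y)+\Psi(y).
\end{equation}
Combining Lemma~\ref{lem:core}, $\Psi\ge0$, \eqref{eq:lower-union} and
\eqref{eq:upper-union}, we obtain
\begin{equation}\label{eq:surplus}
 \OPT_t\le4\,\E f(C)-\tfrac14F(y)+\tfrac74\Gamma.
\end{equation}

It remains to bound $F(y)$ from below. Apply Lemma~\ref{lem:core} again, now
with $T=\varnothing$ and with $Q$ optimal for time $s$. In this case
$\Psi\le\Phi=F$, so $\OPT_s\le\frac{93}{28}F(y)+\frac74\Gamma$. Substituting
into \eqref{eq:surplus} gives
\[
 4\,\E f(C)\ge\OPT_t+\tfrac7{93}\OPT_s-\tfrac{175}{93}\Gamma
 \ge\OPT_t+\tfrac7{93}\OPT_s-2\Gamma .
\]
Now average over $A_s$. Since $m(X_s)+1\le3k$, \eqref{eq:subadd} allows
$\Omega=3\OPT_s$ in Lemma~\ref{lem:search}. Hence $\E\Gamma\le\OPT_s/600$. The
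claim follows because $\frac7{93}-\frac1{300}>\frac1{14}$.
\end{proof}

\subsection{Feasibility, recourse, and the replacement window}

\begin{lemma}[Feasibility and recourse]\label{lem:recourse}
For every outcome, the paths \eqref{eq:path} are well defined, $|S_t|\le k$,
and $|S_t\symdiff S_{t-1}|\le541$.
\end{lemma}
\begin{proof}
Since $|A_s\setminus X_{s-b}|\le b$, \eqref{eq:core} and \eqref{eq:bounds} give
\[
 |O_s|\le p|A_s\cap X_{s-b}|+1+|A_s\setminus X_{s-b}|
 \le p\,m(X_s)+1+(1-p)b\le k-b-w.
\]
For $s\le t\le s+w$ we also have $|M|\le b+w$. The differences
$Z_1\setminus Z_0$ and $Z_3\setminus Z_4$ lie in $M$, and the differences
$Z_1\setminus Z_2$ and $Z_3\setminus Z_2$ lie in cores. So
$|Z_{j-1}\symdiff Z_j|\le\ell_j$ for each $j$. Every set on the path is
contained in $Z_1$ or $Z_3$, and hence has at most $k$ elements. Outside the
window, $|C_{s,t}|\le|O_s|+b\le k$.

The map $i\mapsto(i+\sigma_j)\bmod\ell_j$ is injective on
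$\{1,\ldots,\ell_j\}$. Thus neighboring sets on a path differ in at most one
element. When $t-1\ge s$ is increased to $t$, each set in \eqref{eq:five}
either stays the same or gains $e_t$. If $e_t$ enters a difference, it is
listed last. Consequently
\begin{equation}\label{eq:restrict}
 \Pi_{s,t}(x)\cap X_{t-1}=\Pi_{s,t-1}(x)\qquad(s<t\le s+w).
\end{equation}

Let $s$ be active at time $t$. If $t-1>s+w$, then $S_t$ and $S_{t-1}$ can
differ only in $e_t$. Otherwise $S_{t-1}=\Pi_{s,t-1}(540(t-1-s))$. This holds
for $t=1$ because both sides are empty, for $t-1=s\ge1$ because
$S_s=C_{s-b,s}$, and by definition in the remaining cases. Furthermore,
\[
 S_t\cap X_{t-1}=\Pi_{s,t-1}\bigl(\min\{2k,540(t-s)\}\bigr).
\]
For $t\le s+w$ this is \eqref{eq:restrict}. For $t=s+w+1$ both sides equal
$C_{s,t-1}$, by \eqref{eq:bounds}. So at most $540$ old elements change, in
addition to $e_t$.
\end{proof}

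\begin{lemma}[Value during a window]\label{lem:window}
For every checkpoint $s$, every $s\le t\le s+w$, and every position $x$,
\[
 4\,\E f(\Pi_{s,t}(x))\ge\OPT(X_t\setminus X_{s-b})\ge\OPT_t-\OPT_{s-b}.
\]
\end{lemma}
\begin{proof}
The second inequality follows from \eqref{eq:subadd}. For the first, let
$Y=X_t\setminus X_{s-b}$, and let $Q\subseteq Y$ attain $\OPT(Y)$. We claim
that $\E f(Z_j)\ge f(Q)/4$ for $j=0,\ldots,4$. For $j=0$ and $j=4$, this
follows from Lemma~\ref{lem:candidate}.

For $j\in\{1,2,3\}$, the set $Z_j$ is the union of $M$ and one of $O_{s-b}$,
$\varnothing$ and $O_s\cap X_{s-b}$. Here we use that the rest of $O_s$ is
marked. Each of these three sets lies in $X_{s-b}$, is independent of the
labels of $Y$, and contains any given element with probability at most $p$.
Hence $Z_j\cap Q$ is a uniformly random subset of $Q$ that is independent of
$Z_j\setminus Q$. Conditioning on $Z_j\setminus Q$ and applying
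Lemma~\ref{lem:sampling}(a) gives $\E f(Z_j)\ge\frac12\E f(Z_j\cup Q)$. Every
element belongs to $Z_j$ with probability at most $1/2$, so
Lemma~\ref{lem:sampling}(b) gives $\E f(Z_j\cup Q)\ge\frac12f(Q)$. This proves
the claim.

Now consider a position in segment $j$ of the path, and condition on $Z_{j-1}$
and $Z_j$. One of these sets contains the other. The shift $\sigma_j$ is
uniform and independent of both. So the set in \eqref{eq:path} consists of the
smaller set together with a random subset of the difference, in which all
elements have the same probability. This probability depends only on the
position. By Lemma~\ref{lem:sampling}(a), the conditional expected value is at
least a fixed convex combination of $f(Z_{j-1})$ and $f(Z_j)$. Taking
expectations and using the claim finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The case $k\le270$ was settled above, so let $k>270$.
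Lemma~\ref{lem:recourse} gives feasibility and the recourse bound.

Fix $t\ge1$, and let $s$ be the active checkpoint. If $t-s>w$, then
Lemma~\ref{lem:candidate} and $s\ge t-b$ give
\[
 4\,\E[f(S_t)\mid s]\ge\OPT_t+\tfrac1{14}\OPT_{t-b}.
\]
If $t-s\le w$, then Lemma~\ref{lem:window} and $s\le t$ give
\[
 4\,\E[f(S_t)\mid s]\ge\OPT_t-\OPT_{t-b}.
\]
The difference $t-s$ is uniform on $\{1,\ldots,b\}$, so the second case has
probability $w/b\le1/15$. Therefore
\[
 4\,\E f(S_t)\ge\OPT_t+
 \Bigl(\frac{14}{15}\cdot\frac1{14}-\frac1{15}\Bigr)\OPT_{t-b}=\OPT_t .
\]

The candidates need at most four queries per arrival. The first $N$ arrivals
contain $O(1+N/k)$ checkpoints. By Lemma~\ref{lem:search}, each of them costs
$O(N\min\{k,N\}^3\log(N+1))$ queries. Since $(1+N/k)\min\{k,N\}\le2N$, the
stated total follows.
\end{proof}

\section{Achievable result above one quarter}\label{sec:above}

\begin{theorem}[Polynomial recourse beats one quarter]\label{thm:above}
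For every integer $L\ge2$, there is a randomized algorithm with recourse
$O(L^4k^{1/L})$ such that, on every instance and at every time $t$,
\[
 \E f(S_t)\ge\Bigl(\frac14+\frac1{64L^2}\Bigr)\OPT_t .
\]
Its queries involve arrived elements only, and it makes $O(L^9N^5\log(N+1))$ of
them during the first $N$ arrivals.
\end{theorem}

The algorithm divides the arrived elements into $L$ levels, from oldest to
newest. Level $i$ is a local optimum with selection probability $p_i$, computed
on top of the older levels. Set
\[
 \delta=\frac1{8L^2},\qquad p_1=\frac4{11},\qquad
 p_i=\frac12-(L-i)\delta\quad(2\le i\le L),\qquad\alpha=\frac14+\frac\delta4 .
\]
For $i\ge2$ we have $p_{i-1}\le p_i-\delta$. The number $a=(L-i)\delta$
satisfies $a\le1/16$ and $a^2\le\delta/8$. Hence
\begin{equation}\label{eq:product}
 p_i(1-p_{i-1})\ge\bigl(\tfrac12-a\bigr)\bigl(\tfrac12+a+\delta\bigr)
 \ge\tfrac14-\tfrac\delta8+\tfrac{7\delta}{16}\ge\alpha .
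\end{equation}
We will show that the products in \eqref{eq:product} determine the ratio.

\subsection{The value of the fractional solution}

\begin{lemma}[The inequality for several levels]\label{lem:levels}
Let $V_1,\ldots,V_L$ be disjoint, possibly empty, sets with union $X_t$. Put
$m_1=m(V_1)$ and $m_i=|V_i|+1$ for $i\ge2$. Let $y_0=0$ and
$y_i=y_{i-1}+p_i\one_{A_i}$, where $A_i\subseteq V_i$ has gap $\Gamma_i$ for
$(V_i,y_{i-1},p_i,m_i)$. Then
\[
 F(y_L)\ge\alpha\OPT_t-\sum_{i=1}^L\Gamma_i .
\]
\end{lemma}
\begin{proof}
Let $Q$ be optimal at time $t$. For $i\ge2$, put $P_i=Q\cap A_i$ and
$B_i=A_i\setminus Q$. Let $D=\bigcup_{i\ge2}(Q\cap V_i)\setminus A_i$. We write
$P_{>i}$, $B_{>i}$ and $B_{\ge i}$ for the corresponding unions. The numbers
$\rho_i=p_i/(1-p_i)$ increase from $\rho_1=4/7$ to $\rho_L=1$. For
$1\le i\le L$, define
\[
 x_i=y_i+\one_D+\one_{P_{>i}},\qquad
 \Theta_i=F(x_i)+\rho_iF(x_i+\one_{B_{>i}}).
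\]

We first treat the two ends of this sequence. Apply Lemma~\ref{lem:core} with
$X=V_1$ and $T=Q\setminus V_1=D\cup P_{>1}$. Here $\Phi(y_1)=F(x_1)$ and
$\Psi(y_1)\le F(x_1+\one_{B_{>1}})$, so
\begin{equation}\label{eq:first}
 \OPT_t\le\Theta_1+\tfrac74\bigl(F(y_1)+\Gamma_1\bigr).
\end{equation}
For $i\ge2$ we have $|A_i|<m_i$. By \eqref{eq:gap}, every $e\in D\cap V_i$
therefore satisfies $\partial_eF(y_L)\le\partial_eF(y_i)\le\Gamma_i/m_i$. So
\eqref{eq:gradient} gives
\begin{equation}\label{eq:last}
 \Theta_L=2F(y_L+\one_D)\le2F(y_L)+2\sum_{i\ge2}\Gamma_i .
\end{equation}

Next we compare $\Theta_{i-1}$ with $\Theta_i$ for $i\ge2$. Define
\begin{align*}
 x_i'&=y_{i-1}+p_i\one_{P_i}+\one_D+\one_{P_{>i}},&
 \widehat x_i&=y_{i-1}+\one_D+\one_{P_{>i}}+\one_{B_{\ge i}},\\
 U_i&=F(y_{i-1}+\one_{P_i})-F(y_{i-1}),&
 U_i'&=F(\widehat x_i+\one_{P_i})-F(\widehat x_i),
\end{align*}
and $\zeta_i=F(\widehat x_i+p_i\one_{P_i})=F(x_i'+\one_{B_{\ge i}})$. By
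\eqref{eq:dr}, $U_i'\le U_i$. Since $x_i=x_i'+p_i\one_{B_i}$,
Lemma~\ref{lem:remove} applied to $F$ and $F(\,\cdot+\one_{B_{>i}})$ on
$V\setminus B_{>i}$ gives
\[
 \Theta_i\ge F(x_i')+\rho_i\zeta_i .
\]
Since $x_{i-1}=x_i'+(1-p_i)\one_{P_i}$, \eqref{eq:concave} and \eqref{eq:dr} give
\[
 F(x_{i-1})\le F(x_i')+(1-p_i)U_i,\qquad
 F(x_{i-1}+\one_{B_{\ge i}})\le\zeta_i+(1-p_i)U_i' .
\]
Combining the last three inequalities yields
\begin{equation}\label{eq:step}
 \Theta_{i-1}\le\Theta_i-(\rho_i-\rho_{i-1})\zeta_i
 +(1-p_i)\bigl(U_i+\rho_{i-1}U_i'\bigr).
\end{equation}

We claim that
\begin{equation}\label{eq:zeta}
 \zeta_i\ge\sum_{j=2}^ip_j(U_j')_+ .
\end{equation}
For $2\le j\le i$, the vector $v=\widehat x_i+p_i\one_{P_i}$ equals $p_j$ on
$P_j$ and satisfies $v-p_j\one_{P_j}\le\widehat x_j$. Go through the indices
$j\le i$ with $U_j'>0$, and set the coordinates of $v$ on $P_j$ to zero. By
\eqref{eq:concave} and \eqref{eq:dr}, each such step lowers $F$ by at least
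$p_jU_j'$. The final value is nonnegative, which proves \eqref{eq:zeta}.

Sum \eqref{eq:step} over $i=2,\ldots,L$, and insert \eqref{eq:zeta}. Since
$\sum_{i\ge j}(\rho_i-\rho_{i-1})=1-\rho_{j-1}$, the total coefficient of
$(U_j')_+$ is
\[
 (1-p_j)\rho_{j-1}-p_j(1-\rho_{j-1})=\rho_{j-1}-p_j\ge\tfrac47-\tfrac12>0.
\]
We may therefore replace $(U_j')_+$ by $(U_j)_+$, and obtain
\[
 \Theta_1\le\Theta_L+\sum_{j\ge2}(1+\rho_{j-1}-2p_j)(U_j)_+ .
\]
Applying \eqref{eq:local} with $P=P_j$ and with $P=\varnothing$ shows that
$p_j(U_j)_+\le F(y_j)-F(y_{j-1})+\Gamma_j$. By \eqref{eq:product},
\[
 \frac{1+\rho_{j-1}-2p_j}{p_j}=\frac1{p_j(1-p_{j-1})}-2\le\frac1\alpha-2 .
\]
It follows that
$\Theta_1\le\Theta_L+(1/\alpha-2)\bigl(F(y_L)-F(y_1)+\sum_{j\ge2}\Gamma_j\bigr)$.
Finally, $\alpha\le33/128<4/15$, so $7/4\le1/\alpha-2$. Together with
\eqref{eq:first} and \eqref{eq:last}, this gives
$\OPT_t\le\alpha^{-1}\bigl(F(y_L)+\sum_i\Gamma_i\bigr)$, and the lemma follows.
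\end{proof}

\subsection{Proof of Theorem~\ref{thm:above}}

\begin{proof}
For $k\le270$, Random Greedy again suffices. Let $k>270$, and take $b$ from
\eqref{eq:parameters}. Put $b_0=k$ and $b_i=\lceil b^{1-i/L}\rceil$ for
$1\le i\le L$. Then $b_L=1$ and $b_1\le b$. Since $k\le20b$, we also have
$b_{i-1}/b_i\le20k^{1/L}$ for all $i$. Set
\[
 \theta=\frac1{64L^3},\qquad\eta=\frac1{384L^3},\qquad
 r=\bigl\lceil80Lk^{1/L}/\theta\bigr\rceil=O(L^4k^{1/L}).
\]

\emph{The algorithm.} Level $i$ is \emph{due} at the times in a uniformly
random residue class modulo $b_i$. The algorithm maintains sets
$O_i\subseteq A_i\subseteq V_i$, all initially empty. At time $t$, it finds the
smallest due level $i$, which exists because $b_L=1$. It empties the sets of
all levels above $i$ and puts $V_i=X_t\setminus(V_1\cup\cdots\cup V_{i-1})$. It
then computes $A_i$ by Lemma~\ref{lem:search} for $(V_i,y_{i-1},p_i,m_i)$, in
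the notation of Lemma~\ref{lem:levels}. If $i=1$, it draws $O_1$ as a balanced
$p_1$-sample of $A_1$. Otherwise it draws $O_i=R(p_i\one_{A_i})$. The
\emph{target} is $C_t=O_1\cup\cdots\cup O_L$. The output $S_t$ is obtained from
$S_{t-1}$ by making $\min\{r,|S_{t-1}\symdiff C_t|\}$ changes toward $C_t$,
with deletions before insertions.

\emph{Feasibility and queries.} For $i\ge2$, the set $V_i\cup\cdots\cup V_L$ is
emptied whenever level $i-1$ is due, so it has at most $b_{i-1}$ elements. By
\eqref{eq:bounds}, $|C_t|\le p_1m_1+1+b\le k$. Since deletions come first,
$|S_t|\le k$ follows by induction. The recourse is at most $r$. There is one
local search per arrival, with $|V_i|\le t$ and $m_i=O(t)$, which gives the
query bound.

\emph{Value of the target.} Fix $t$ and the residue classes. Whenever a level
is recomputed, all higher levels are emptied. So each nonempty level was
computed with the current base vector, and empty levels have gap zero. All sets
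relevant to Lemma~\ref{lem:search} have at most $m_1+b+1\le3k$ elements, so
$\E\Gamma_i\le3\eta\OPT_t$ by \eqref{eq:subadd}. The sets $A_i$ do not depend
on the samples $O_j$. Lemmas~\ref{lem:rounding} and~\ref{lem:levels} therefore
give
\[
 \E f(C_t)\ge(\alpha-3L\eta)\OPT_t=\Bigl(\frac14+\frac3{128L^2}\Bigr)\OPT_t .
\]

\emph{The output usually equals the target.} If $i$ is the smallest due level
at some time, then at most $2b_{i-1}$ elements of the target change at that
time. Call the residue classes \emph{good} if, for every $i$, level $i$ is not
due at any of the last $\lfloor\theta b_i\rfloor$ times up to and including
$t$. This fails with probability at most $L\theta=1/(64L^2)$.

Suppose that the classes are good, and consider the last $j$ times. If
$j\le\theta b_i$, level $i$ is never due among them. Otherwise it is due at
most $1+j/b_i\le2j/(\theta b_i)$ times. So the number of changes to the target
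during these times is at most
\[
 \sum_{i=1}^L2b_{i-1}\cdot\frac{2j}{\theta b_i}\le rj .
\]
If $S_t\ne C_t$, let $t-j\ge0$ be the last time at which the output and the
target agreed. At each of the $j$ later times, the algorithm made $r$ changes
toward the target without reaching it. So the target changed more than $rj$
times, a contradiction. Hence $S_t=C_t$ whenever the classes are good, and
\[
 \E f(S_t)\ge\Bigl(1-\frac1{64L^2}\Bigr)
 \Bigl(\frac14+\frac3{128L^2}\Bigr)\OPT_t
 \ge\Bigl(\frac14+\frac1{64L^2}\Bigr)\OPT_t .\qedhere
\]
\end{proof}

\section{Upper bound result}\label{sec:upper}

The instance and the telescoping argument below follow
\citet[Section~5]{aggarwal26}. There, each group of vertices spreads its arc
weight evenly over the earlier groups, and exponentially many groups in
$1/\beta$ are used. With geometric weights, $O(\beta^{-2})$ groups suffice.

\begin{theorem}[Recourse required above one quarter]\label{thm:upper}
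Let $0<\beta\le1$ and $h=\lceil2/\beta\rceil$. If an algorithm in the
full-foresight model has ratio $1/4+\beta$ and recourse $C$ on all instances
with budget $k$, then
\[
 C\ge\frac\beta4\bigl(\lfloor k^{1/h^2}\rfloor-1\bigr).
\]
\end{theorem}
\begin{proof}
Let $q=\lfloor k^{1/h^2}\rfloor$. We may assume $q\ge2$. Put $\nu=h^2+1$ and
$\gamma=1/h$. Groups $G_1,\ldots,G_\nu$ of sizes $d_i=q^{\nu-i}\le k$ arrive in
this order, and $t_i$ is the time at which $G_i$ is complete. For $i\ge2$, set
\[
 W_i=(1+4/\beta)^i,\qquad\mu_{i1}=(1-\gamma)^{i-2},\qquad
 \mu_{ij}=\gamma(1-\gamma)^{i-1-j}\quad(2\le j<i).
\]
Then $\sum_{j<i}\mu_{ij}=1$ and $\sum_{2\le l<i}W_l\le\beta W_i/4$. For $j<i$,
join every vertex of $G_i$ to every vertex of $G_j$ by an arc of weight
$W_i\mu_{ij}/(d_id_j)$. Let $f(S)$ be the weight of the arcs leaving $S$. This
function is nonnegative and submodular, and $\OPT_{t_i}\ge f(G_i)=W_i$.

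Define $\theta_j=|S_{t_j}\cap G_j|/d_j$ and
$\varphi_i=1-\sum_{j<i}\mu_{ij}\theta_j$. All these numbers lie in $[0,1]$. At
most $d_j/(q-1)$ elements arrive after $t_j$. So the selected fraction of $G_j$
stays at least $\theta_j-C/(q-1)$ from then on. At time $t_i$, the arcs with
tails in $G_i$ therefore contribute at most $W_i(\theta_i\varphi_i+C/(q-1))$ to
$f(S_{t_i})$. The arcs with tails in earlier groups contribute at most
$\beta W_i/4$. The assumed ratio now implies
\begin{equation}\label{eq:needed}
 \E[\theta_i\varphi_i]\ge\frac14+\frac{3\beta}4-\frac C{q-1}
 \qquad(2\le i\le\nu).
\end{equation}

The choice of $\mu$ gives
$\varphi_{i+1}=\varphi_i+\gamma(1-\theta_i-\varphi_i)$ for $2\le i\le\nu$.
Square this identity, and use $\varphi_i(1-\varphi_i)\le1/4$ and
$|1-\theta_i-\varphi_i|\le1$. We get
\[
 \varphi_{i+1}^2-\varphi_i^2
 \le2\gamma\bigl(\tfrac14-\theta_i\varphi_i\bigr)+\gamma^2 .
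\]
Sum over the $h^2$ indices $i=2,\ldots,\nu$. The left sides add up to at least
$-1$, and $h^2\gamma^2=1$. Hence $\sum_i(\theta_i\varphi_i-1/4)\le h$ for every
outcome. Comparing with \eqref{eq:needed} gives
$3\beta/4-C/(q-1)\le1/h\le\beta/2$, which is the claim.
\end{proof}

\begin{corollary}[The cost of exceeding one quarter]\label{cor:tradeoff}
Fix $0<\beta\le1/256$. As $k\to\infty$, the least recourse that permits the
ratio $1/4+\beta$ is $\Omega_\beta(k^{\beta^2/5})$ and
$O_\beta(k^{12\sqrt\beta})$. Both bounds hold in the polynomial-query model of
Section~\ref{sec:model} and in the full-foresight model.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:upper}, $h^{-2}\ge\beta^2/5$. In Theorem~\ref{thm:above},
take $L=\lfloor1/(8\sqrt\beta)\rfloor\ge2$. Then $1/(64L^2)\ge\beta$ and
$1/L\le12\sqrt\beta$.
\end{proof}

\section{Conclusion}

The optimal ratio $1/4$ for constant recourse is attained, by an algorithm that
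makes at most $541$ changes per arrival. A fixed improvement over $1/4$ is
possible with recourse $k^\gamma$ for every $\gamma>0$, and it is impossible
with recourse $k^{o(1)}$. We have not optimized the constant $541$, and we do
not know whether recourse two is enough. The optimal number of queries and the
exact exponent in Corollary~\ref{cor:tradeoff} also remain undetermined.

\appendix
\section{Proof of Lemma~\ref{lem:search}: finding a set with a small gap}
\label{app:search}

\begin{proof}
If $X=\varnothing$, return the empty set, whose gap is zero. Otherwise form
$X^+$ by adding to $X$ a set of $m+1$ dummy elements that do not affect $f$.
Their derivatives are known to be zero. The procedure keeps a set
$A^+\subseteq X^+$ of exactly $m$ elements, initially all dummies. Write
$y=z+p\one_{A^+}$ and
\[
 g(A^+)=\Bigl(\max_{e\in X^+\setminus A^+}\partial_eF(y)
 -\min_{a\in A^+}\partial_aF(y)\Bigr)_+ .
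\]
Some dummy always lies outside $A^+$. Some dummy lies inside $A^+$ exactly when
$|A^+\cap X|<m$. So the gap of $A^+\cap X$ equals $m\,g(A^+)$.

Let $I=\lceil6m/\eta\rceil$ and $J=\lceil128m^2\eta^{-2}\ln(2|X|)\rceil$. An
iteration estimates $\partial_eF(y)$, for every $e\in X$, by the average of $J$
fresh samples of $f(R\cup\{e\})-f(R\setminus\{e\})$ with $R=R(y)$. It selects
the element $e\notin A^+$ with the largest estimate and the element $a\in A^+$
with the smallest. If the estimate of $e$ is larger than that of $a$, it
replaces $a$ by $e$. The procedure runs $I$ iterations and returns $A^+\cap X$
for the set $A^+$ held at the start of a uniformly random iteration. It uses
$2|X|IJ$ queries, as required.

Let $\xi$ be the largest absolute error of an estimate in one iteration. All
samples lie in $[-\Omega,\Omega]$. By Hoeffding's lemma, each error is
sub-Gaussian with variance proxy $\Omega^2/J$, conditional on the earlier
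iterations. The standard bound on the maximum of sub-Gaussian variables gives
\[
 \E\xi\le\Omega\sqrt{\frac{2\ln(2|X|)}J}\le\frac{\eta\Omega}{8m}.
\]

We claim that the iteration increases $F(y)$ by at least $p(g(A^+)-4\xi)$. If
there is no replacement, then $g(A^+)\le2\xi$, and the claim holds. Otherwise
the estimates of $e$ and $a$ differ by at least $g(A^+)-2\xi$. Since $F$ is
multilinear and $\nabla F$ is nonincreasing, the increase is
\[
 p\,\partial_eF(y-p\one_{\{a\}})-p\,\partial_aF(y)
 \ge p\bigl(\partial_eF(y)-\partial_aF(y)\bigr)\ge p\bigl(g(A^+)-4\xi\bigr).
\]
The value $F(y)$ always lies in $[0,\Omega]$, so the increases sum to at most
$\Omega$. Average over the $I$ iterations, and use $p\ge1/3$. For the returned
set, this gives
\[
 \E g(A^+)\le\frac\Omega{pI}+\frac{4\eta\Omega}{8m}\le\frac{\eta\Omega}m .
\]
Hence $\E\Gamma\le\eta\Omega$.
\end{proof}

\end{document}
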